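\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Aq}{\underline{\mathcal{A}}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lc}{\mathsf{c}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\iso}{\mathrm{iso}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\coker}{coker}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
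\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{The model structures on modules over a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all Quillen model structures on the category of modules over a commutative ring whenever they form a set, assuming no compatibility with the abelian structure. They form a set exactly when the ring is an Artinian principal ideal ring, and the set is then finite. For a local ring of length $n$, such as $\ZZ/p^n$, it has $\bigl((1+\sqrt3)^{n+4}+(1-\sqrt3)^{n+4}-32\bigr)/24$ elements. We also identify and count the premodel structures and the composition closed ones. As an application, we classify all model structures on the category of finitely generated abelian groups.
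\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A model structure on a category $\A$ is determined by two weak factorization systems $(\LL,\RR)$ and $(\LL',\RR')$ with $\RR\subseteq\RR'$.\footnote{The definitions are recalled in Section~\ref{sec:prelim}.} Following Barton~\cite{Barton}, any such pair is called a \emph{premodel structure}. It is a model structure when the class $\WW=\RR\circ\LL'$ has the 2-out-of-3 property. The problem with which Balchin--Ormsby--Osorno--Roitzheim~\cite{BOOR} began homotopical combinatorics is to determine \emph{all} model structures on a given category.

Few categories have been settled. Goodwillie observed that there are nine model structures on sets~\cite{AB}, and it is folklore that there are five on vector spaces. The total order $[n]$ has $\binom{2n+1}{n}$ of them~\cite{BOOR}. Balchin--MacBrough--Ormsby~\cite{BMO} located these among the premodel structures. They passed through the \emph{composition closed} premodel structures, which they identified with Kreweras intervals, and they asked what this picture means in representation theory. For general finite lattices, Luo--Rognerud~\cite{LR} showed that weak factorization systems behave much like torsion pairs, and Mazur et al.~\cite{MOR} characterized the model structures. In all of these examples the homotopy category is a poset or the original category. No homotopy theory with a nontrivial suspension occurs.

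Module categories do carry such homotopy theories. Hovey's correspondence~\cite{Hovey} describes the abelian model structures on them, and there are related descriptions of exact~\cite{Gil11}, fibrant~\cite{LZ} and orthogonal~\cite{BG,GYZ} model structures. Each of these results imposes a condition on the cofibrations or the fibrations in advance. In this paper we impose none, and we solve the enumeration problem for every commutative ring.

\begin{mainthm}[Theorem~\ref{thm:dichotomy}]
Let $R$ be a commutative ring. If $R$ is an Artinian principal ideal ring whose local factors have lengths $n_1,\dots,n_r$, then the category of $R$-modules has exactly $Q_{n_1}\cdots Q_{n_r}$ model structures, where
\[
Q_n=\frac{(1+\sqrt3)^{n+4}+(1-\sqrt3)^{n+4}-32}{24}.
\]
Otherwise it has a proper class of model structures.
\end{mainthm}

The sequence $Q_1,Q_2,\dots$ begins $5,16,46,128,352$. For $n\geqslant2$, only three of the $Q_n$ structures are abelian. Even finiteness is not evident. A weak factorization system consists of classes of morphisms, and the classification of monomorphisms of $\ZZ/p^n$-modules is a wild problem for $n\geqslant7$~\cite{RS}. Nor does finiteness follow from having finitely many indecomposable modules (Remark~\ref{rem:A5}).

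The count comes from an explicit classification. Let $R$ be local of length $n$, with maximal ideal $(\pi)$. To a weak factorization system we attach a word of length $n$. Its $j$th letter is $\lc$, $\lf$, $\lb$ or $\lo$ according as the system treats $R/\pi^j$ as cofibrant only, fibrant only, both, or neither.

\begin{mainthm}[Theorems~\ref{thm:words}, \ref{thm:model} and~\ref{thm:cc}]
A weak factorization system on $R$-modules is determined by its word. A word occurs if and only if $\lc$ is never adjacent to $\lf$ and only $\lo$ follows $\lo$. Whether two words form a premodel structure, a composition closed one, or a model structure is decided by explicit rules on their letters. Every homotopy category is a product of stable module categories of rings $R/\pi^g$ with one module category of a ring $R/\pi^m$.
\end{mainthm}

Our main tool applies to any abelian category. The \emph{core} of a weak factorization system consists of the objects that it treats as both cofibrant and fibrant, and the two systems in a model structure have the same core.

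\begin{mainthm}[Theorem~\ref{thm:reduction}]
Let $\omega$ be a functorially finite subcategory of an abelian category $\A$. The weak factorization systems on $\A$ whose core contains $\omega$ correspond to those weak factorization systems on the additive quotient $\A/[\omega]$ which satisfy one condition on kernels. The correspondence preserves and reflects the order, composition closure, and the 2-out-of-3 property.
\end{mainthm}

\begin{remark}
The model structure whose homotopy category is $\A/[\omega]$ itself is due to Beligiannis~\cite{Bel}. Equality of cores is the condition used for cotorsion pairs by Gillespie~\cite{Gil15}. Dividing by the core is analogous to Iyama--Yoshino reduction~\cite{IY}, and to Joyal's passage from a homotopy factorization system to the homotopy category~\cite[Appendix F]{Joyal}. Our use of these ideas differs in that it accounts for every weak factorization system.
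\end{remark}

Quillen's axioms require only finite limits and colimits, so one can ask the same question about finitely generated modules. Over an Artinian principal ideal ring the answer is unchanged. In Section~\ref{sec:pid} we go further.

\begin{mainthm}[Theorem~\ref{thm:pid}]
There is an explicit list of all model structures on the category of finitely generated modules over a principal ideal domain. In particular, all model structures on finitely generated abelian groups are classified.
\end{mainthm}

\section{Preliminaries}\label{sec:prelim}

We begin by fixing terminology, which follows~\cite{BMO}. We write $i\boxslash q$ if every commutative square from the morphism $i$ to the morphism $q$ has a lift.

\begin{defn}
A \emph{weak factorization system} on a category is a pair $(\LL,\RR)$ of classes of morphisms, both closed under retracts, such that $\LL\boxslash\RR$ and every morphism is of the form $qi$ with $i\in\LL$ and $q\in\RR$. We order these systems by inclusion of right classes.
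\end{defn}

By the retract argument, each class consists of exactly the maps which lift against the other. So $\LL$ is closed under composition and under all pushouts and coproducts that exist, and dually for $\RR$. Two systems with $\LL_1\subseteq\LL_2$ and $\RR_1\subseteq\RR_2$ are equal. We often name a system by its right class. The least system is $(\all,\iso)$ and the greatest is $(\iso,\all)$.

\begin{defn}
A \emph{premodel structure} is a pair of weak factorization systems $\RR\subseteq\RR'$. Its \emph{weak equivalences} are the maps in $\WW=\RR\circ\LL'$. It is \emph{composition closed} if $\WW$ is closed under composition, and it is a \emph{model structure} if $\WW$ has the 2-out-of-3 property.
\end{defn}

We use these terms even in categories without limits. When finite limits and colimits exist, the last notion agrees with Quillen's, with cofibrations $\LL$ and fibrations $\RR'$ (see~\cite[\S2]{BOOR}). The retract argument gives $\LL\cap\WW=\LL'$ and $\RR'\cap\WW=\RR$. If $\RR=\RR'$ then every map is a weak equivalence, and the model structure is called \emph{contractible}.

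\begin{defn}
For a weak factorization system on an additive category, put
\[
\CC=\{X\mid (0\to X)\in\LL\},\qquad \FF=\{X\mid (X\to0)\in\RR\}.
\]
The \emph{core} of the system is $\CC\cap\FF$. For a second system $\RR'$ we write $\CC'$ and $\FF'$.
\end{defn}

The \emph{direct sum} of a family of additive categories is the category of tuples with finitely many nonzero entries.

\begin{lemma}\label{lem:basic}
The following hold in any additive category.
\begin{enumerate}
\item Cokernels of maps in $\LL$ lie in $\CC$, and kernels of maps in $\RR$ lie in $\FF$.
\item Every map from an object of $\CC$ to an object of $\FF$ factors through the core.
\item A weak factorization system on a direct sum of additive categories is the same as one on each summand. A pair is a premodel, composition closed, or model structure if and only if it is so on each summand.
\item The two systems in a model structure have the same core.
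\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is closure under pushouts and pullbacks. For (2), factor the map; the middle object lies in the core. For (3), a morphism is the finite direct sum of its components, and each component is a retract of it. For (4), the 2-out-of-3 property shows that $0\to X$ lies in $\WW$ if and only if $X\to0$ does. Call such an object \emph{trivial}. Then both cores consist of the trivial objects of $\CC\cap\FF'$.
\end{proof}

For a full subcategory $\omega\subseteq\A$ closed under finite direct sums, $\A/[\omega]$ denotes the quotient by the ideal of maps which factor through an object of $\omega$. We need the following only to name the homotopy categories that arise.

\begin{prop}[{\cite[Theorem 1.1]{LZ}}]\label{prop:ho}
A model structure on an abelian category with core $\omega$ has homotopy category $(\CC\cap\FF')/[\omega]$.
\end{prop}

\section{Weak factorization systems modulo the core}\label{sec:core}

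In this section we show that no information is lost by dividing out the core. Let $\A$ be an abelian category and $\omega$ a full subcategory closed under finite direct sums and summands. Write $\Aq=\A/[\omega]$, and write $\bar f$ for the image in $\Aq$ of a map $f$. We call $f$ \emph{null} if $\bar f=0$. The objects which become zero in $\Aq$ are those of $\omega$.

\begin{defn}
A map $f$ is \emph{$\omega$-monic} if $\Hom(f,U)$ is surjective for all $U\in\omega$, and \emph{$\omega$-epic} if $\Hom(U,f)$ is surjective for all $U\in\omega$. The subcategory $\omega$ is \emph{functorially finite} if every object has an $\omega$-monic map to an object of $\omega$ and an $\omega$-epic map from an object of $\omega$.
\end{defn}

We first compare lifting properties in $\A$ and in $\Aq$.

\begin{lemma}\label{lem:lift}
Let $i\colon A\to B$ be $\omega$-monic and $q\colon X\to Y$ be $\omega$-epic.
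\begin{enumerate}
\item If $i\boxslash q$, then $\bar i\boxslash\bar q$.
\item Suppose $\bar i\boxslash\bar q$. If moreover $\bar i\boxslash(\ker q\to0)$ or $(0\to\coker i)\boxslash\bar q$ holds in $\Aq$, then $i\boxslash q$.
\end{enumerate}
\end{lemma}

\begin{proof}
A null map out of $A$ extends along $i$ to a null map, and a null map into $Y$ lifts along $q$ to a null map. Let $x\colon A\to X$ and $y\colon B\to Y$.

(1) If $yi-qx$ is null, then we can alter $y$ by a null map so that $yi=qx$. Now take a lift in $\A$.

(2) By duality we may assume $\bar i\boxslash(\ker q\to0)$. Suppose $yi=qx$, and let $h\colon B\to X$ be a lift in $\Aq$. After altering $h$ by a null map we have $qh=y$. Then $x-hi$ is a map $A\to\ker q$. It extends along $i$ up to a null map, and that null map also extends. Hence $x-hi=ki$ for some $k\colon B\to\ker q$, and $h+k$ is a lift in $\A$.
\end{proof}

Next we compare factorizations.

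\begin{lemma}\label{lem:strict}
Suppose $\omega$ is functorially finite and $\bar f=\bar q\,\bar i$. Then $f=q_1i_1$, where $i_1$ is $\omega$-monic, $q_1$ is $\omega$-epic, $\bar i_1\cong\bar i$ and $\bar q_1\cong\bar q$.
\end{lemma}

\begin{proof}
Let $i\colon A\to Z$ and $q\colon Z\to Y$. Write $f-qi=\beta\alpha$, factoring through $U\in\omega$. Choose an $\omega$-monic map $a\colon A\to U_1$ and an $\omega$-epic map $b\colon U_2\to Y$ with $U_1,U_2\in\omega$. Then $i_1=(i,\alpha,a,0)^{t}$ and $q_1=(q,\beta,0,b)$ factor $f$ through $Z\oplus U\oplus U_1\oplus U_2$.
\end{proof}

\begin{defn}
A weak factorization system $(\bar\LL,\bar\RR)$ on $\Aq$ is \emph{admissible} if $(\ker q\to0)\in\bar\RR$ for every $\omega$-epic map $q$ with $\bar q\in\bar\RR$.
\end{defn}

We can now prove the main result of this section.

\begin{theorem}\label{thm:reduction}
Let $\omega$ be functorially finite. The formulas
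\[
\LL=\{i\mid i\text{ is $\omega$-monic and }\bar i\in\bar\LL\},\qquad
\RR=\{q\mid q\text{ is $\omega$-epic and }\bar q\in\bar\RR\}
\]
define an order isomorphism from the admissible weak factorization systems on $\Aq$ to the weak factorization systems on $\A$ whose core contains $\omega$. Corresponding systems have the same classes $\CC$ and $\FF$.

For corresponding premodel structures, $f\in\WW$ if and only if $\bar f\in\bar\WW$. Hence one is composition closed, or a model structure, if and only if the other is.
\end{theorem}

\begin{proof}
Let $(\bar\LL,\bar\RR)$ be admissible. The classes $\LL$ and $\RR$ are closed under retracts. Lemma~\ref{lem:lift}(2) gives $\LL\boxslash\RR$, and Lemma~\ref{lem:strict} gives factorizations. Every map $0\to X$ is $\omega$-monic and every map $X\to0$ is $\omega$-epic. So $\CC$ and $\FF$ are unchanged, and both contain $\omega$. Every morphism of $\Aq$ is isomorphic to the image of an $\omega$-epic map. Therefore $\RR\subseteq\RR'$ if and only if $\bar\RR\subseteq\bar\RR'$, and in particular the assignment is injective.

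Conversely, let $(\LL,\RR)$ be a system whose core contains $\omega$. Then the maps in $\LL$ are $\omega$-monic and the maps in $\RR$ are $\omega$-epic. Let $\bar\LL$ and $\bar\RR$ be the closures under retracts of their images. By Lemma~\ref{lem:lift}(1), these form a weak factorization system on $\Aq$.

Suppose $i$ is $\omega$-monic and $\bar i\in\bar\LL$. For $q\in\RR$ we have $(\ker q\to0)\in\RR$, so Lemma~\ref{lem:lift}(2) gives $i\boxslash q$. Thus $i\in\LL$. Dually, an $\omega$-epic map $q$ with $\bar q\in\bar\RR$ lies in $\RR$, and then $\ker q\in\FF$. So $(\bar\LL,\bar\RR)$ is admissible and is sent to $(\LL,\RR)$.

Finally, $f\in\WW$ implies $\bar f\in\bar\WW$, and the converse is Lemma~\ref{lem:strict}. The last claim follows because $\A\to\Aq$ is full and bijective on objects.
\end{proof}

In particular, the model structures with core $\omega$ are the model structures on $\Aq$ made of two admissible systems with zero core.

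\begin{example}\label{ex:bel}
The system $(\iso,\all)$ on $\Aq$ is clearly admissible. So is $(\all,\iso)$: an $\omega$-epic map which is invertible in $\Aq$ is a split epimorphism, and its kernel is zero in $\Aq$. This pair gives the model structure of Beligiannis~\cite{Bel}, whose trivial objects are exactly those of $\omega$.
\end{example}

We end the section with a sufficient condition for composition closure.

\begin{lemma}\label{lem:split}
Let $\RR\subseteq\RR'$ be a premodel structure on an abelian or triangulated category. If every object is the direct sum of an object of $\CC$ and an object of $\FF'$, then the structure is composition closed.
\end{lemma}

\begin{proof}
As in~\cite[Lemma 3.1]{BMO}, it suffices to show $iq\in\WW$ for $q\colon X\to Y$ in $\RR$ and $i\colon Y\to B$ in $\LL'$. Write $Y=Y_1\oplus Y_2$ with $Y_1\in\CC$ and $Y_2\in\FF'$. The inclusion of $Y_1$ lifts along $q$, so $X$ decomposes in such a way that $q=1_{Y_1}\oplus q_2$. Dually, $B$ decomposes in such a way that $i=i_1\oplus1_{Y_2}$. Being retracts, $q_2\in\RR$ and $i_1\in\LL'$. Hence $iq=(1\oplus q_2)(i_1\oplus1)\in\RR\circ\LL'$.
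\end{proof}

\section{The case of Artinian principal ideal rings}\label{sec:chain}

We now apply Section~\ref{sec:core} to a commutative local principal ideal ring $R$ with maximal ideal $(\pi)$ and length $1\leqslant n\leqslant\infty$. If $n$ is finite, then $\A=\A_n$ denotes either the category of all $R$-modules or that of the finitely generated ones; the proofs cover both. If $n=\infty$, then $R$ is a discrete valuation ring and $\A=\A_\infty$ is the category of modules of finite length. This case is needed in Section~\ref{sec:pid}.

For finite $g\leqslant n$, let $\A_g\subseteq\A$ consist of the modules killed by $\pi^g$. Let $\St_g$ be the quotient of $\A_g$ by the free $R/\pi^g$-modules. Since $R/\pi^g$ is self-injective, this \emph{stable module category} is triangulated, and short exact sequences give triangles. Note that $\St_1=0$. We write $X[\pi^a]$ for the kernel of $\pi^a$ on $X$. We write $X[\pi^\infty]$ for the union of these kernels, and we put $\pi^\infty X=0$.

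Let $I$ be the set of integers $j$ with $1\leqslant j\leqslant n$, and put $M_j=R/\pi^j$. Every object of $\A$ is a direct sum of copies of finitely many of the $M_j$, with well-defined multiplicities~\cite{Koethe}. For $S\subseteq I$, let $\omega_S\subseteq\A$ consist of the direct sums of copies of the $M_j$ with $j\in S$.

A free $R/\pi^j$-module is a direct sum of copies of $M_j$. Being injective over $R/\pi^j$, it is also a summand of a product of copies of $M_j$. So every weak factorization system on $\A$ has $\CC=\omega_C$ and $\FF=\omega_F$ for some $C,F\subseteq I$, and its core is $\omega_{C\cap F}$.

\subsection{Weak factorization systems as words}

Fix $S\subseteq I$. A \emph{gap} of $S$ is a pair $(a,b)$ of consecutive elements of $S\cup\{0\}$. If $S$ is finite, put $w=\max(S\cup\{0\})$ and $l=n-w$, and call $\{j\in I\mid j>w\}$ the \emph{tail}. Define functors
\[
T_{a,b}X=\pi^a\bigl(X[\pi^b]\bigr)\in\A_{b-a},\qquad TX=\pi^wX\in\A_l .
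\]
If $S$ is infinite, then there is no tail, and we put $l=0$ and $T=0$.

\begin{lemma}\label{lem:gaps}
Let $\omega=\omega_S$.
\begin{enumerate}
\item The subcategory $\omega$ is functorially finite.
\item The functors $T_{a,b}$ and $T$ induce an equivalence
\[
\Aq\;\simeq\;\Bigl(\bigoplus_{(a,b)}\St_{b-a}\Bigr)\oplus\A_l .
\]
\item If $q\colon X\to Y$ is $\omega$-epic with kernel $K$, then $TK=\ker Tq$, and each sequence $0\to T_{a,b}K\to T_{a,b}X\to T_{a,b}Y\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j$ inside a gap $(a,b)$, the standard inclusions and projections give an $\omega$-monic map $M_j\to M_a\oplus M_b$ and an $\omega$-epic map $M_a\oplus M_b\to M_j$. For $j$ in the tail, use $M_j\to M_w$ and $M_w\to M_j$. Take direct sums of these maps.

(2) The module $T_{a,b}M_j$ is zero for $j\leqslant a$, is $M_{j-a}$ for $a\leqslant j\leqslant b$, and is free over $R/\pi^{b-a}$ for $j\geqslant b$. Likewise $TM_j$ is zero for $j\leqslant w$ and is $M_{j-w}$ otherwise. So the induced functor exists and is essentially surjective.

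Suppose $j\leqslant e\leqslant k$ with $e\in S$. Let $X$ be a sum of copies of $M_j$ and $Y$ a sum of copies of $M_k$. Every map $X\to Y$ factors through $Y[\pi^e]\in\omega$, and every map $Y\to X$ factors through $Y/\pi^eY\in\omega$. It therefore suffices to prove full faithfulness on one gap, or on the tail, at a time.

Let $X$ and $Y$ be sums of modules $M_j$ with $a\leqslant j\leqslant b$, so that $T_{a,b}$ sends them to $\pi^aX$ and $\pi^aY$. Let $h\colon\pi^aX\to\pi^aY$ be a map. For the generator $x$ of each summand $M_j$ of $X$, choose $y$ with $\pi^ay=h(\pi^ax)$. Then $\pi^jy=0$, so the assignment $x\mapsto y$ extends $h$. This proves fullness.

Now suppose that $T_{a,b}f$ factors through a free $R/\pi^{b-a}$-module. That module is $T_{a,b}U$ for some $U\in\omega_{\{b\}}$. By fullness we may subtract a null map from $f$ and assume $\pi^af=0$. Then $f$ factors through $X/\pi^aX\in\omega$. This proves faithfulness. The tail is treated in the same way, without the step involving $U$.

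(3) The map $q$ is surjective on $\pi^a$-torsion and on $\pi^b$-torsion. The latter makes $T_{a,b}q$ surjective. Suppose $x\in X[\pi^b]$ and $q(\pi^ax)=0$. Then $qx=qx'$ for some $x'\in X[\pi^a]$, so $\pi^ax=\pi^a(x-x')$ with $x-x'\in K[\pi^b]$. This gives exactness in the middle. The same argument, with $w$ in place of $a$, applies to $T$.
\end{proof}

We next find the systems with zero core on each summand, beginning with the tail. For $0\leqslant a\leqslant l$, define classes of maps $i\colon A\to B$ and $q\colon X\to Y$ in $\A_l$ by
\begin{equation}\label{eq:tail}
\begin{aligned}
\LL_{-a}&=\{i\mid B=iA+B[\pi^a]\}, & \RR_{-a}&=\{q\text{ injective}\mid Y[\pi^a]\subseteq qX\},\\
\LL_{a}&=\{i\text{ surjective}\mid \ker i\subseteq\pi^aA\}, & \RR_{a}&=\{q\mid \ker q\cap\pi^aX=0\}.
\end{aligned}
\end{equation}
For $a=0$ both rows give the surjections and the injections. The classes $\RR_s$ increase strictly with $s$, from $\RR_{-l}=\iso$ to $\RR_l=\all$.

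\begin{lemma}\label{lem:tail}
The weak factorization systems on $\A_l$ with zero core are exactly the pairs $(\LL_s,\RR_s)$ with $-l\leqslant s\leqslant l$. For $s=-a$ we have $(\CC,\FF)=(\A_a,0)$, and for $s=a$ we have $(\CC,\FF)=(0,\A_a)$.
\end{lemma}

\begin{proof}
All the classes are closed under retracts. A map $f\colon A\to Y$ factors through $fA+Y[\pi^a]$ for $s=-a$, and through $A/(\ker f\cap\pi^aA)$ for $s=a$. In a lifting problem for $s=-a$, the image of $B$ lies in $qX$. In one for $s=a$, the image of $\ker i$ in $X$ is zero. So these are weak factorization systems, and they have the stated $\CC$ and $\FF$.

Conversely, let $(\LL,\RR)$ have zero core. Any two nonzero objects have a nonzero map between them, so Lemma~\ref{lem:basic}(2) gives $\FF=0$ or $\CC=0$.

Suppose $\FF=0$. Then the maps in $\RR$ are injective, so all surjections lie in $\LL$. Hence $\CC$ is closed under quotients, and $\CC=\A_a$ for some $a$. Since $Y[\pi^a]\in\CC$, we get $\RR\subseteq\RR_{-a}$. Factoring $0\to Y$ shows that the inclusion $Y[\pi^a]\to Y$ lies in $\RR$. If $a$ is finite, lift $i\in\LL$ against this inclusion with $Y=B/i(\pi^aA)$. This gives $\pi^aB\subseteq i(\pi^aA)$, which says $i\in\LL_{-a}$. If $a=\infty$, then $i\in\LL_{-a}$ trivially. So $\LL\subseteq\LL_{-a}$, and the two systems agree.

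Suppose $\CC=0$. Dually, the maps in $\LL$ are surjective, $\FF=\A_a$ for some $a$, and $\LL\subseteq\LL_a$. Also, each projection $A\to A/\pi^aA$ lies in $\LL$. If $a$ is finite, lift it against $q\in\RR$ with $A=q^{-1}(Y[\pi^a])$. This gives $\ker q\cap\pi^aX=\pi^aA=0$. If $a=\infty$, then $q\in\RR_a$ trivially. So $\RR\subseteq\RR_a$, and again the systems agree.
\end{proof}

\begin{lemma}\label{lem:admissible}
A weak factorization system on $\A/[\omega_S]$ with zero core is admissible if and only if its component on each $\St_{b-a}$ is $(\all,\iso)$ or $(\iso,\all)$.
\end{lemma}

\begin{proof}
Let $q$ be $\omega_S$-epic. By Lemma~\ref{lem:gaps}(3), the components of $\ker q$ are the fibers of the maps $T_{a,b}q$ in $\St_{b-a}$, together with the kernel of $Tq$. By Lemma~\ref{lem:basic}(1), the tail imposes no condition. So admissibility says that, on each $\St_g$ which occurs, the fiber of every map in the right class lies in $\FF$. Both of the stated systems have this property.

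Conversely, consider a system on $\St_g$ with zero core and this property. Let $0<j,k<g$. A map $M_j\to M_k$ which factors through a free module has image in $\pi^{g-j}M_k$. The map $1\mapsto\pi^{\max(k-j,0)}$ does not. So any two nonzero objects of $\St_g$ have a nonzero map between them, and $\FF=0$ or $\CC=0$.

If $\FF=0$, then every map in the right class has zero fiber and is invertible. If $\CC=0$, then every map $0\to Y$ lies in the right class, so $\FF$ contains $\Omega Y$ for all $Y$. As $\Omega$ is an autoequivalence, $\FF=\St_g$. A map in the left class is then a split monomorphism $A\to A\oplus Z$. It has $0\to Z$ as a retract, so $Z=0$.
\end{proof}

\begin{defn}
The \emph{word} of a weak factorization system on $\A$ is $u=(u_j)_{j\in I}$, where $u_j$ is $\lb$ if $j\in C\cap F$, is $\lc$ if $j\in C\setminus F$, is $\lf$ if $j\in F\setminus C$, and is $\lo$ otherwise. A word in these letters is \emph{valid} if $\lc$ and $\lf$ are never adjacent and every letter after an $\lo$ is an $\lo$. We compare words letterwise, using $\lc<\lb<\lf$ and $\lc<\lo<\lf$.
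\end{defn}

Let $S$ be the set of positions of $\lb$ in a word. The word is valid exactly when it is constantly $\lc$ or constantly $\lf$ inside each gap, and its tail consists of $a$ copies of $\lc$, or $a$ copies of $\lf$, followed by copies of $\lo$. Its \emph{tail parameter} $s$ is $-a$ in the first case and $a$ in the second. We also put $\gamma=\sup(C\cup\{0\})$ and $\phi=\sup(F\cup\{0\})$. When these are finite, $w=\min(\gamma,\phi)$ and $s=\phi-\gamma$.

\begin{theorem}\label{thm:words}
Taking words is an order isomorphism from the weak factorization systems on $\A$ to the valid words. A map $q\colon X\to Y$ lies in the right class of a word if and only if
\begin{enumerate}
\item[(R1)] $X[\pi^j]\to Y[\pi^j]$ is surjective for all $j\in C$,
\item[(R2)] $\ker q\in\omega_F$, and
\item[(R3)] $\ker q\cap\pi^\phi X=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:reduction} and Lemmas~\ref{lem:gaps}--\ref{lem:admissible}. A system with core $\omega_S$ amounts to a choice of $(\all,\iso)$ or $(\iso,\all)$ for each gap with $b-a\geqslant2$, together with a parameter $s$ as in Lemma~\ref{lem:tail}. These choices fill the gap with $\lc$ or $\lf$ respectively, and make $s$ the tail parameter. This gives the bijection.

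Conditions (R1) and (R2) are clearly necessary. If $s>0$, then $\phi=w+s$ and (R3) says $Tq\in\RR_s$. If $s\leqslant0$, then $\phi=w$ and (R3) says that $Tq$ is injective. If $S$ is infinite, then (R3) is vacuous. So (R3) is necessary as well.

Now assume the three conditions. By (R1), $q$ is $\omega_S$-epic. On a gap filled with $\lc$, condition (R2) makes $T_{a,b}(\ker q)$ free, so $T_{a,b}q$ is invertible in $\St_{b-a}$. On a gap filled with $\lf$ there is nothing to check. If $s=-a\leqslant0$, then (R1) shows that the image of $Tq$ contains $\pi^w(Y[\pi^{w+a}])=(TY)[\pi^a]$. With (R3), we get $Tq\in\RR_s$ in every case. Hence $q\in\RR$ by Theorem~\ref{thm:reduction}.

Finally, $u\leqslant u'$ means $C\supseteq C'$ and $F\subseteq F'$. This is necessary for $\RR\subseteq\RR'$, and (R1)--(R3) show that it is sufficient.
\end{proof}

\begin{remark}
For finite $n$, every weak factorization system on the category of all $R$-modules is cofibrantly generated. As generators take the maps $0\to M_j$ for $j\in C$, the projection $M_n\to M_\phi$, and for each $j\notin F$ one map in $\LL$ from $M_j$ to an object of $\FF$. Lifting against these maps forces (R1), (R3) and (R2) respectively. So requiring functorial factorizations would not change our counts for this category.
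\end{remark}

\subsection{Model structures and composition closure}

By Theorem~\ref{thm:words}, the premodel structures on $\A$ are the pairs $u\leqslant u'$ of valid words. Primes will indicate data attached to $u'$. The main obstruction to composition closure is the nilpotence of $\pi$.

\begin{lemma}\label{lem:nilpotent}
Let $u\leqslant u'$ be composition closed, and suppose $u_j=u'_j=\lo$ for some $j$. Then $w=w'$ and $s=s'$.
\end{lemma}

\begin{proof}
We have $\gamma,\phi'<j$. So the inclusion $M_{j-1}\to M_j$ satisfies (R1)--(R3) for $u$. The projection $M_j\to M_{j-1}$ lifts against every map which satisfies (R3) for $u'$, so it lies in $\LL'$. Their composite is multiplication by $\pi$ on $M_j$, which therefore lies in $\WW$. So does its $j$th power, the zero endomorphism.

Write the zero endomorphism of $M_j$ as $qi$ with $i\in\LL'$ and $q\in\RR$. The image of $q$ contains $M_j[\pi^\gamma]$, by (R1). It is also a quotient of $\coker i\in\CC'$, so it is killed by $\pi^{\gamma'}$. Thus $\gamma\leqslant\gamma'$. The image of $i$ maps onto $M_{\phi'}$, because the projection $M_j\to M_{\phi'}$ extends along $i$. It also lies in $\ker q\in\FF$, so it is killed by $\pi^\phi$. Thus $\phi'\leqslant\phi$. The reverse inequalities follow from $u\leqslant u'$. So $\gamma=\gamma'$ and $\phi=\phi'$, and these numbers determine $w$ and $s$.
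\end{proof}

\begin{theorem}\label{thm:model}
A pair $u\leqslant u'$ of valid words is a model structure if and only if the two words have the letter $\lb$ in the same positions and one of the following holds:
\[
\text{\textup{(i)} } s=s',\qquad\text{\textup{(ii)} } s=-l\text{ and }s'>0,\qquad\text{\textup{(iii)} } s<0\text{ and }s'=l.
\]
In that case, let $G$ be the set of gaps filled with $\lc$ in $u$ and with $\lf$ in $u'$, and let $m$ be $0$, $s'$ or $-s$ respectively. A map $f$ is a weak equivalence if and only if
\begin{itemize}
\item $T_{a,b}f$ is invertible in $\St_{b-a}$ for every $(a,b)\in G$, and
\item $Tf$ induces an isomorphism modulo $\pi^m$ in case \textup{(ii)}, or on $\pi^m$-torsion in case \textup{(iii)}.
\end{itemize}
The homotopy category is $\bigl(\bigoplus_{(a,b)\in G}\St_{b-a}\bigr)\oplus\A_m$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(4) we may assume that the cores agree. We then work on each summand of $\Aq$, using Theorem~\ref{thm:reduction}. On a gap, $\bar\WW$ consists of the isomorphisms if the gap is in $G$, and of all maps otherwise. Both classes have the 2-out-of-3 property.

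On the tail, $\bar\WW=\RR_s\circ\LL_{s'}$. In case (i) this consists of all maps. In case (ii) it is $\LL_m$. As $m>0$, Nakayama's lemma identifies this with the maps which are invertible modulo $\pi^m$. In case (iii) it is $\RR_{-m}$. A map which is injective on socles is injective, so this is the class of maps which are invertible on $\pi^m$-torsion. All three classes have the 2-out-of-3 property.

Conversely, suppose that $\RR_s\circ\LL_{s'}$ has the 2-out-of-3 property and that neither (ii) nor (iii) holds. If $s=-l$, then $s'\leqslant0$, so this class is $\LL_{s'}$ and contains every map $X\to0$. Hence it contains all maps, and $s'=s$. Dually, if $s'=l$, then $s\geqslant0$ and $s=s'$. Otherwise $-l<s\leqslant s'<l$. The two words then have an $\lo$ in a common position, and Lemma~\ref{lem:nilpotent} gives $s=s'$.

The homotopy category is read off from Proposition~\ref{prop:ho} and Lemma~\ref{lem:gaps}(2).
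\end{proof}

\begin{example}
There are eleven valid words of length two, so the category of $\ZZ/4$-modules has eleven contractible model structures. There are five more.
\begin{center}
\begin{tabular}{lll}
\toprule
$u$ & $u'$ & weak equivalences\\
\midrule
$\lc\lc$ & $\lf\lf$ & isomorphisms\\
$\lc\lb$ & $\lf\lb$ & stable equivalences\\
$\lb\lc$ & $\lb\lf$ & maps inverted by $X\mapsto2X$\\
$\lc\lc$ & $\lf\lo$ & maps inverted by $X\mapsto X/2X$\\
$\lc\lo$ & $\lf\lf$ & maps inverted by $X\mapsto X[2]$\\
\bottomrule
\end{tabular}
\end{center}
For any finite $n\geqslant2$, the core of an abelian model structure contains $R$, and its objects have no self-extensions. This forces $S=\{n\}$, which leaves the usual stable model structure and two contractible ones.
\end{example}

\begin{theorem}\label{thm:cc}
Let $n$ be finite. A pair $u\leqslant u'$ of valid words is composition closed if and only if either no position carries $\lo$ in both words, or $w=w'$ and $s=s'$.
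\end{theorem}

\begin{proof}
Necessity is Lemma~\ref{lem:nilpotent}. Since $u\leqslant u'$, a position lies outside $C\cup F'$ exactly when it carries $\lo$ in both words. If there is no such position, then Lemma~\ref{lem:split} applies.

Suppose $w=w'$ and $s=s'$. If $w=0$, then $u=u'$. Otherwise apply Theorem~\ref{thm:reduction} to $\omega_{\{w\}}$, whose quotient category is $\St_w\oplus\A_l$. The two systems agree on $\A_l$ by Lemma~\ref{lem:tail}. No position $j\leqslant w$ carries $\lo$, so Lemma~\ref{lem:split} applies on $\St_w$.
\end{proof}

\subsection{Enumeration and asymptotics}

For finite $n$, let $V_n$, $Q_n$, $C_n$ and $P_n$ be the numbers of weak factorization systems, model structures, composition closed premodel structures and premodel structures on $\A_n$. All four are $1$ for $n=0$.

\begin{corollary}\label{cor:count}
Put $\Delta=1-5x+x^2+4x^3$. Then
\begin{align*}
\sum V_nx^n&=\frac{1+x}{(1-x)(1-2x-x^2)}, &
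\sum Q_nx^n&=\frac{(1+x)^2}{(1-x)(1-2x-2x^2)},\\
\sum C_nx^n&=\frac{1+3x-6x^2-3x^3-x^4}{(1-x)\Delta}, &
\sum P_nx^n&=\frac{1+3x-x^2}{(1-x)\Delta}.
\end{align*}
In particular, $Q_n=\bigl((1+\sqrt3)^{n+4}+(1-\sqrt3)^{n+4}-32\bigr)/24$.
\end{corollary}

\begin{proof}
A valid word is a sequence of gaps followed by a tail. A gap with $b-a=1$ can be filled in one way, a longer gap in two ways, and a tail of length $l$ in $2l+1$ ways. For a model structure, Theorem~\ref{thm:model} allows three fillings of each longer gap and $4l$ fillings of a tail of length $l\geqslant1$. So the first two series are
\[
\frac{\sum_{l\geqslant0}(2l+1)x^l}{1-x-\frac{2x^2}{1-x}}\qquad\text{and}\qquad
\frac{1+\sum_{l\geqslant1}4lx^l}{1-x-\frac{3x^2}{1-x}},
\]
which simplify as stated. Partial fractions give the formula for $Q_n$.

Now read a pair $u\leqslant u'$ as one word in the letters $u_ju'_j$. It begins with an $\lo$-free part, in the letters $\lc\lc,\lc\lb,\lc\lf,\lb\lb,\lb\lf,\lf\lf$. This is followed by a run of $\lc\lo$ or a run of $\lo\lf$, and then by a run of $\lo\lo$. Any of these parts may be empty.

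Let $\alpha_m,\beta_m,\xi_m,\theta_m$ count the $\lo$-free pairs of length $m$ which end in $\lc\lc$, $\lc\lb$, $\lc\lf$, $\lb\lb$ respectively. We count the empty pair as ending in $\lb\lb$. By symmetry, $\alpha_m$ and $\beta_m$ also count the pairs ending in $\lf\lf$ and $\lb\lf$. The adjacency rule gives
\begin{align*}
\alpha_{m+1}&=\alpha_m+\beta_m+\theta_m, & \beta_{m+1}&=\alpha_m+2\beta_m+\xi_m+\theta_m,\\
\xi_{m+1}&=2\beta_m+\xi_m+\theta_m, & \theta_{m+1}&=2\alpha_m+2\beta_m+\xi_m+\theta_m.
\end{align*}
Solving this linear system yields
\[
\sum_{m\geqslant0}\theta_{m+1}x^m=\frac{1+x-3x^2}{\Delta},\qquad
\sum_{m\geqslant0}\beta_{m+1}x^m=\frac{1-x^2}{\Delta}.
\]
There are $\theta_{m+1}$ $\lo$-free pairs of length $m$. Exactly $\beta_{m+1}$ of them may be followed by $\lc\lo$, and equally many by $\lo\lf$. So the pairs without $\lo\lo$ have generating function
\[
E=\frac{1+x-3x^2}{\Delta}+\frac{2x}{1-x}\cdot\frac{1-x^2}{\Delta}=\frac{1+3x-x^2}{\Delta},
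\]
and $\sum P_nx^n=E/(1-x)$.

By Theorem~\ref{thm:cc}, a composition closed pair which contains $\lo\lo$ consists of an $\lo$-free pair ending in $\lb\lb$ and a common tail with $|s|<l$. Hence
\[
\sum C_nx^n=E+\Bigl(\sum_{m\geqslant0}\theta_mx^m\Bigr)\sum_{l\geqslant1}(2l-1)x^l
=E+\frac{(1-x)(1-3x-x^2)}{\Delta}\cdot\frac{x(1+x)}{(1-x)^2},
\]
which is the stated series.
\end{proof}

The first values are as follows. The numbers $V_n+1$ are Pell numbers.
\begin{center}
\begin{tabular}{c|rrrrr}
$n$ & 1 & 2 & 3 & 4 & 5\\ \hline
$V_n$ & 4 & 11 & 28 & 69 & 168\\
$Q_n$ & 5 & 16 & 46 & 128 & 352\\
$C_n$ & 9 & 42 & 192 & 876 & 4014\\
$P_n$ & 9 & 47 & 225 & 1045 & 4815
\end{tabular}
\end{center}
Both $C_n$ and $P_n$ grow like $\lambda^n$, where $\lambda\approx4.5926$ is the largest root of $\lambda^3-5\lambda^2+\lambda+4$. Evaluating the numerators at $1/\lambda$ shows that $C_n/P_n$ tends to a constant, approximately $0.8317$. So model structures are exponentially rare, as they are on total orders. Composition closure, which is exponentially rare on total orders~\cite{BMO}, holds here for most premodel structures.

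\subsection{Arbitrary commutative rings}

We use two theorems of Warfield.
\begin{enumerate}
\item[(W1)] Let $R$ be a commutative ring. Suppose that, for some cardinal $\kappa$, every $R$-module is a summand of a direct sum of modules with at most $\kappa$ generators. Then $R$ is an Artinian principal ideal ring~\cite{War72}.
\item[(W2)] A commutative local ring whose ideals are not totally ordered has finitely presented indecomposable modules which need arbitrarily many generators~\cite{War70}.
\end{enumerate}
Write $\Add M$ for the class of summands of direct sums of copies of $M$.

\begin{theorem}\label{thm:dichotomy}
Let $R$ be a commutative ring.
\begin{enumerate}
\item If $R$ is an Artinian principal ideal ring with local factors of lengths $n_1,\dots,n_r$, then $\Mod R$ has exactly $Q_{n_1}\cdots Q_{n_r}$ model structures.
\item Otherwise, the cofibrantly generated model structures on $\Mod R$ cannot be indexed by a set. Moreover, infinitely many classes of maps occur as the weak equivalences of a model structure on $\Mod R$.
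\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:basic}(3) and Corollary~\ref{cor:count}.

For (2), let $M$ be a module. The map $0\to M$ generates a weak factorization system, in which $A\to Y$ factors through $A\oplus M^{(\Hom(M,Y))}$. It has $\CC=\Add M$, and it defines a contractible model structure. Suppose that all these systems arise from a set of modules $M_\lambda$. Then every module lies in some $\Add M_\lambda$, so (W1) makes $R$ an Artinian principal ideal ring.

For the last claim, Example~\ref{ex:bel} shows that it suffices to find infinitely many functorially finite subcategories. For each ideal $J$, the subcategory $\Mod R/J$ is reflective and coreflective, hence functorially finite. So we may assume that $R$ has finitely many ideals, and is therefore Artinian. Some local factor of $R$ is not a principal ideal ring. By (W2), there are infinitely many pairwise non-isomorphic indecomposable modules $M$ of finite length. The classes $\Add M$ are distinct by the Krull--Schmidt theorem.

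For any set $\Lambda$, the modules $R^\Lambda$ and $R^\Lambda/R^{(\Lambda)}$ are flat, and hence projective since $R$ is Artinian. Tensoring with $M$ shows that $M^\Lambda\in\Add M$ and that $M^{(\Lambda)}$ is a summand of $M^\Lambda$. So the evaluation maps $X\to M^{\Hom(X,M)}$ and $M^{(\Hom(M,X))}\to X$ show that $\Add M$ is functorially finite.
\end{proof}

\begin{remark}\label{rem:A5}
We do not determine which noncommutative rings have finitely many model structures. Finite representation type is not enough. Take the linearly oriented quiver $A_5$ over an infinite field. Label its interval modules so that $\Hom([a,b],[c,d])\neq0$ exactly when $a\leqslant c\leqslant b\leqslant d$. For each scalar $\lambda$ put
\[
f_\lambda=\begin{pmatrix}1&1\\1&\lambda\end{pmatrix}\colon[2,3]\oplus[1,4]\longrightarrow[3,4]\oplus[2,5].
\]
Endomorphisms of the source and of the target are diagonal. It follows that the only commutative square from $f_\lambda$ to $f_\mu$ is zero when $\lambda\neq\mu$. Thus $f_\lambda\boxslash f_\mu$ if and only if $\lambda\neq\mu$. So the maps $f_\lambda$ generate pairwise distinct weak factorization systems on the category of all representations.
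\end{remark}

\section{Application: Model structures on finitely generated abelian groups}\label{sec:pid}

In this section $D$ is a principal ideal domain which is not a field, and $\MM$ is the category of finitely generated $D$-modules. We write $tX$ for the torsion submodule of $X$ and $t_pX$ for its $p$-primary part. The subcategory $\TT$ of torsion modules is the direct sum, over the primes $p$, of the categories $\TT_p$ of $p$-primary modules. Each $\TT_p$ is the category $\A_\infty$ for the ring $D_{(p)}$. So Theorems~\ref{thm:words} and~\ref{thm:model} classify the weak factorization systems and model structures on $\TT$, by one independent choice at each prime. It remains to account for the free modules.

If $D\notin\FF$, then $\FF\subseteq\TT$. If $D\notin\CC$, then $\CC\subseteq\TT$, and two further facts follow. First, $0\to D$ lies in $\RR$, being a retract of the second map in its own factorization. Second, the system restricts to one on $\TT$, because maps in $\LL$ have torsion cokernel.

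\begin{prop}\label{prop:types}
Each weak factorization system $(\LL_{\TT},\RR_{\TT})$ on $\TT$ gives two systems on $\MM$, with right classes
\[
\text{\textup{(I)} }\ \{q\text{ surjective}\mid tq\in\RR_{\TT}\},\qquad\text{\textup{(II)} }\ \{q\mid tq\in\RR_{\TT}\}.
\]
Every system with $D\in\CC\cap\FF$ is of type \textup{(I)}, and every system with $D\in\FF\setminus\CC$ is of type \textup{(II)}, in a unique way. For a premodel structure whose two systems have the same type, $f\in\WW$ if and only if $tf\in\WW_{\TT}$.
\end{prop}

\begin{proof}
For type (I), apply Theorem~\ref{thm:reduction} to the subcategory $\omega$ of free modules. It is functorially finite, and the $\omega$-epic maps are the surjections. The functor $t$ induces an equivalence $\MM/[\omega]\simeq\TT$. Every system on $\TT$ is admissible, since $t$ preserves kernels.

For type (II), let $\LL$ consist of the maps $i\colon A\to B$ such that $A/tA\to B/tB$ is invertible and $ti\in\LL_{\TT}$. Such a map is isomorphic to the direct sum of $ti$ and an identity. So the maps which lift against $\LL$ are the $q$ with $tq\in\RR_{\TT}$. Given $f\colon A\to Y$, write $A=tA\oplus P$. A factorization $tA\to Z\to tY$ of $tf$ yields a factorization $tA\oplus P\to Z\oplus P\to Y$ of $f$. This proves that type (II) is a weak factorization system, and also proves the claim about $\WW$.

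Conversely, suppose $D\in\FF\setminus\CC$. Each $i\in\LL$ lifts against both $0\to D$ and $D\to0$, so $\Hom(i,D)$ is bijective. Then $A/tA\to B/tB$ is invertible, and $i$ is isomorphic to the direct sum of $ti$ and an identity. So the system is the type (II) extension of its restriction to $\TT$.
\end{proof}

We turn to the systems with $D\notin\FF$. By a \emph{finite core} we mean a subcategory $\omega=\bigoplus_p\omega_{S_p}\subseteq\TT$, where the sets $S_p$ are finite and almost all empty. Put $w_p=\max(S_p\cup\{0\})$ and $d=\prod_pp^{w_p}$.

\begin{lemma}\label{lem:finitecore}
If $D\notin\FF$, then $\FF$ is killed by a nonzero element of $D$, so the core is finite. For any finite core, Lemmas~\ref{lem:gaps} and~\ref{lem:admissible} hold for $\MM$. Here one uses the gaps of all the sets $S_p$, and one replaces the tail functor by $T\colon\MM\to\MM$, $TX=dX$.
\end{lemma}

\begin{proof}
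Choose $D\to Z$ in $\LL$ with $Z\in\FF$. Every map from $D$ to an object of $\FF$ extends to the torsion module $Z$. So the annihilator of $Z$ kills $\FF$.

In the proof of Lemma~\ref{lem:gaps} we need only allow for free summands, which we assign to the tail. The map $D\to D/d$ is $\omega$-monic, with $D/d\in\omega$, and $0\to D$ is $\omega$-epic. There are no nonzero maps from torsion modules to $D$. A map $D\to D/p^j$ with $j\leqslant w_p$ factors through $D/d$, so it is null.

Let $X$ and $Y$ have no summand $D/p^j$ with $0<j<w_p$. A map $h\colon dX\to dY$ extends to $X\to Y$ as before: send the generator $x$ of each indecomposable summand to an element $y$ with $dy=h(dx)$, chosen $p$-primary if $x$ is. A map $X\to Y$ which is killed by $d$ factors through $X/dX\in\omega$. This proves parts (1) and (2). Part (3) is unchanged, since an $\omega$-epic map is surjective on $d$-torsion. The proof of Lemma~\ref{lem:admissible} uses nothing further.
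\end{proof}

So we must find the systems on $\MM$ with zero core and $D\notin\FF$.

\begin{construction}\label{cons:sigma}
For $s\in\ZZ\cup\{-\infty\}$, the formulas~\eqref{eq:tail} define a weak factorization system on finitely generated $D_{(p)}$-modules, with the same factorizations and lifts as before. We add one more system, indexed by a symbol $\ast$. Its left class consists of the maps with torsion cokernel, and its right class of the injections with torsion-free cokernel. It factors a map through the saturation of its image.

Choose $\sigma_p\in\ZZ\cup\{-\infty,\ast\}$ for each prime $p$, with only finitely many $\sigma_p$ equal to a positive integer. Put $N=\prod_{\sigma_p>0}p^{\sigma_p}$. Let $\LL_\sigma$ and $\RR_\sigma$ consist of the maps in $\MM$ whose localization at each $p$ lies in $\LL_{\sigma_p}$ and $\RR_{\sigma_p}$ respectively.
\end{construction}

\begin{prop}\label{prop:sigma}
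The weak factorization systems on $\MM$ with zero core and $D\notin\FF$ are $(\all,\iso)$ and the pairs $(\LL_\sigma,\RR_\sigma)$. These are all distinct.
\end{prop}

\begin{proof}
The obstruction to $i\boxslash q$ is the module of commutative squares modulo those which have a lift. Its formation commutes with localization, so $\LL_\sigma\boxslash\RR_\sigma$.

To factor $f\colon A\to Y$, let $Y'$ be the submodule of $Y$ containing $fA$ such that $Y'/fA$ is torsion, with $p$-primary part as follows. It is zero if $\sigma_p>0$, it is the image of $Y[p^a]$ if $\sigma_p=-a\leqslant0$, and it is $t_p(Y/fA)$ if $\sigma_p=\ast$. Put
\[
Z=Y'\times_{Y'/NY'}A/NA .
\]
At a prime not dividing $N$, the module $Z$ localizes to $Y'_{(p)}$. At a prime dividing $N$, it localizes to $\bigl(A/(\ker f\cap NA)\bigr)_{(p)}$. So $A\to Z\to Y$ localizes to the required factorization at every prime.

Thus $(\LL_\sigma,\RR_\sigma)$ is a weak factorization system. Its class $\FF$ consists of the modules killed by $N$, and its class $\CC$ consists of torsion modules which vanish at the primes dividing $N$. So the core is zero. The restriction to $\TT_p$ has parameter $\sigma_p$, or $-\infty$ if $\sigma_p=\ast$. Multiplication by $p$ on $D$ lies in $\LL_\sigma$ exactly when $\sigma_p=\ast$. So the system determines $\sigma$.

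Conversely, let $(\LL,\RR)$ have zero core and $D\notin\FF$. If $D\in\CC$, then the maps in $\RR$ are surjective, and $\FF=0$ by Lemma~\ref{lem:basic}(2). So $\RR=\iso$.

Assume $D\notin\CC$. The restriction to $\TT_p$ has a parameter $s_p$ as in Lemma~\ref{lem:tail}. By Lemma~\ref{lem:finitecore}, no $s_p$ is $+\infty$ and only finitely many are positive. So $\FF$ consists of the modules killed by $N=\prod_{s_p>0}p^{s_p}$, and the objects of $\CC$ are torsion modules which vanish at the primes dividing $N$.

Factor multiplication by $p$ as $D\xrightarrow{i}Z\xrightarrow{q}D$. The module $\ker q\in\FF$ embeds in $\coker i\in\CC$, so it is zero. Then $Z\cong D$, and one of $i$ and $q$ is invertible. So $p\colon D\to D$ lies in $\LL$ or in $\RR$. In the first case $D/p^k\in\CC$ for all $k$, so $s_p=-\infty$, and we put $\sigma_p=\ast$. In the second case we put $\sigma_p=s_p$. It suffices to prove $\RR\subseteq\RR_\sigma$ and $\LL\subseteq\LL_\sigma$.

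Choose $D\to Z$ in $\LL$ with $Z\in\FF$. Its cokernel lies in $\CC$ and is killed by $N$, so it is zero. As $D\to D/N$ extends to $Z$, we get $Z=D/N$. Now let $q\colon X\to Y$ lie in $\RR$. Lifting against $D\to D/N$ gives $\ker q\cap NX=0$. This is the required condition at the primes dividing $N$, and it gives injectivity at the others. If $\sigma_p=-a\leqslant0$, then $Y[p^a]\in\CC$, so $Y[p^a]\subseteq qX$. If $\sigma_p=\ast$, then lifting against $p\colon D\to D$ shows that $\coker q$ has no $p$-torsion. So $q\in\RR_\sigma$.

Finally, let $i\colon A\to B$ lie in $\LL$. Its cokernel is torsion, which settles the primes with $\sigma_p=\ast$. There are three other cases.
\begin{itemize}
\item Let $\sigma_p=a>0$. Then $\coker i$ vanishes at $p$. The map $A\to A/p^aA$ extends along $i$, so $\ker i\subseteq p^aA$.
\item Let $\sigma_p=-a\leqslant0$ be finite. Put $Y=B/(i(p^aA)+p^{a+1}B)$, and lift $i$ against $Y[p^a]\to Y$. This gives $p^aB\subseteq i(p^aA)+p^{a+1}B$. By Nakayama's lemma, $p^aB_{(p)}=i(p^aA_{(p)})$, which is the required condition.
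\item Let $\sigma_p=-\infty$. If $A\to B/tB$ were not surjective at $p$, there would be a map $y\colon B\to D$ with $y(iA)\subseteq pD$ and $y(B)\not\subseteq pD$. This is impossible, because $i$ lifts against $p\colon D\to D$.
\end{itemize}
So $i\in\LL_\sigma$.
\end{proof}

We can now give the classification. The structures in (b) and (c) below are those attached to reflective subcategories, a construction which goes back to Cassidy--H\'ebert--Kelly~\cite{CHK}; see also~\cite{BG}.

\begin{theorem}\label{thm:pid}
Every model structure on $\MM$ occurs exactly once in the following list, and every entry is a model structure.
\begin{enumerate}
\item Choose a model structure on each $\TT_p$, as in Theorem~\ref{thm:model}. Extend both systems to $\MM$ by type \textup{(I)}, or both by type \textup{(II)}.
\item Choose a finite core. For each gap with $b-a\geqslant2$, choose one of the three pairs $\iso\subseteq\iso$, $\iso\subseteq\all$, $\all\subseteq\all$ of right classes on its stable module category. On the tail $\MM$, choose one of the following:
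\begin{enumerate}
\item a contractible structure $\RR_\sigma\subseteq\RR_\sigma$;
\item the structure in which all maps are cofibrations and the weak equivalences are the maps inverted by $X\mapsto X/NX$, for a nonzero ideal $(N)$;
\item the structure in which all maps are cofibrations and the weak equivalences are the maps inverted by $X\mapsto X/\sum_pp^{e_p}t_pX$, for a family of exponents $0\leqslant e_p\leqslant\infty$.
\end{enumerate}
Lift these choices to $\MM$ by Theorem~\ref{thm:reduction}.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\RR\subseteq\RR'$ be a model structure. If $D\in\FF$, then $D\in\FF'$, and the two systems have the same type because their cores agree. Proposition~\ref{prop:types} shows that these model structures are exactly those in (1).

If $D\notin\FF$, then the common core is finite. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:finitecore}, it remains to show that (a)--(c) are exactly the model structures on $\MM$ with zero core and $D\notin\FF$. By Propositions~\ref{prop:types} and~\ref{prop:sigma}, the class $\RR$ is $\iso$ or some $\RR_\sigma$. The class $\RR'$ is $\iso$, or some $\RR_{\sigma'}$, or of type (II).

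Suppose $\RR=\RR_\sigma$ and that the pair is a model structure. Then $0\to D$ lies in $\RR$, so $D$ is trivial. A trivial object of $\FF'$ lies in $\FF$, so $D\notin\FF'$ and $\RR'=\RR_{\sigma'}$. The map $D\to D/N'$ lies in $\LL'$, so $D/N'$ is trivial too and lies in $\FF$. Hence $(N)=(N')$.

Now restrict to $\TT_p$. The two parameters have the same positive part, and neither is $+\infty$. So cases (ii) and (iii) of Theorem~\ref{thm:model} cannot occur, and the parameters agree. Moreover, $p\colon D\to D$ is a weak equivalence, so it lies in $\RR$ if and only if it lies in $\RR'$. Therefore $\sigma=\sigma'$, which is (a).

Suppose $\RR=\iso$, so that $\WW=\LL'$. If $\RR'=\iso$, we get (b) with $N$ a unit.

Let $\RR'=\RR_{\sigma'}$, and suppose that $\LL'$ has the 2-out-of-3 property. If $N'$ were a unit, then $\LL'$ would contain $D\to0$ but not $0\to D$, so $N'$ is not a unit. For $p\nmid N'$, the class $\LL'$ contains both $D\to D/N'$ and its composite with $p\colon D\to D$. Hence it contains $p\colon D\to D$, and $\sigma'_p=\ast$. Conversely, for this $\sigma'$, Nakayama's lemma shows that $\LL'$ is the class of maps which are invertible modulo $N'$. This gives the rest of (b).

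Finally, let $\RR'$ be of type (II), with parameters $s'_p$. Then $\LL'$ consists of the maps $f$ which are invertible modulo torsion and have $t_pf\in\LL_{s'_p}$ for all $p$. By Theorem~\ref{thm:model}, this class has the 2-out-of-3 property exactly when each $s'_p$ is $-\infty$ or positive. Put $e_p=0$ in the first case and $e_p=s'_p$ in the second. This gives (c).

Different entries in the list have different pairs of weak factorization systems, by the uniqueness statements in Theorem~\ref{thm:reduction} and Propositions~\ref{prop:types} and~\ref{prop:sigma}.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:ho}, the homotopy category in case (1) is that of the chosen structure on $\TT$. In case (2) it is the product of the stable module categories of the gaps carrying $\iso\subseteq\all$ with one further factor. That factor is $0$ in (a), the category of finitely generated $D/N$-modules in (b), and the category of finitely generated modules with $p^{e_p}t_pX=0$ for all $p$ in (c).

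Every commutative principal ideal ring is a finite product of principal ideal domains and local Artinian principal ideal rings~\cite[Chapter IV, Theorem 33]{ZS}. So Theorems~\ref{thm:model} and~\ref{thm:pid} together classify the model structures on finitely generated modules over all such rings.
\end{remark}

\end{document}
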